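\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\symdif}{\bigtriangleup}
\newcommand{\vare}{\varepsilon}
\newcommand{\varf}{\varphi}
\newcommand{\co}{\mathrm{c}_0}
\DeclareMathOperator{\med}{med}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[The $C(K)$-distortion of the Hamming cube]{The $C(K)$-distortion
  of the Hamming cube: a short proof and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Baudier, Freeman, Schlumprecht and Zs\'ak proved that the least
  distortion of the $k$th segment of the infinite Hamming cube in
  $C([0,\omega^{k-1}])$ is $\frac{k}{k-1}$. A short proof is given of
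  this theorem and of the general upper and lower estimates behind it.
  The embedding is the Kuratowski map, and the obstruction is a single
  pair of sets built one element at a time. As a complement, the
  $C([0,\omega^r])$-distortion of $\ell_1$ is shown to be
  $\frac{r+1}{r}$, which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Background}

How large must a compact space $K$ be if a given metric space is to
embed into $C(K)$ with small distortion? For separable metric spaces,
$K=[0,1]$ always allows an isometric embedding. At the other extreme,
Aharoni~\cite{A} showed that bi-Lipschitz embeddings into $\co$ always
exist, and that $\ell_1$ requires distortion at least~$2$ there.
Kalton and Lancien~\cite{KL} later proved that distortion $2$ always
suffices.

Between these extremes lie the countable compact spaces.
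Baudier~\cite{B} extended Aharoni's obstruction to spaces of finite
height, using the segments of the Hamming cube as test spaces.
Baudier, Freeman, Schlumprecht and Zs\'ak~\cite{BFSZ} then found
embeddings showing that this bound is sharp. Proch\'azka and
S\'anchez-Gonz\'alez~\cite{PS} carried the method to all countable
heights, with different test spaces; see also the account
in~\cite{BL}. The purpose of this note is to give a simpler proof of
the main theorem of~\cite{BFSZ}.

\subsection{Notation and Definitions}

The \emph{distortion} of an injective map $f$ between metric spaces is
$\norm{f}_{\mathrm{Lip}}\norm{f^{-1}}_{\mathrm{Lip}}$, and $c_Y(M)$ is
the infimum of the distortions of such maps from $M$ to $Y$. When
$c_Y(M)=1$, the space $M$ embeds \emph{almost isometrically} into $Y$.
The \emph{Hamming cube} $\Delta_\infty$ consists of the finite subsets
of $\bn=\{1,2,\dots\}$, with $d(\sigma,\tau)=\abs{\sigma\symdif\tau}$.
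Its \emph{segment} $\Delta_k$ is formed by the sets with at most $k$
elements.

For a compact space $K$, not necessarily metrizable, $C(K)$ is the
space of continuous real functions with the supremum norm. Removing
the isolated points of $K$ leaves the closed set $K'$. The
\emph{Cantor--Bendixson derivatives} are $K^{(0)}=K$ and
$K^{(k+1)}=(K^{(k)})'$.

\subsection{Compact subsets of the Hamming cube}

We use the classical description of ordinal intervals as families of
finite sets. For $r\geq 0$ and $N\geq 1$ let
\[
K_r=\{A\subset\bn:\,\abs{A}\leq r\}\ ,\qquad
L_N=\{\emptyset\}\cup\{\emptyset\neq A\subset\bn:\,
\abs{A}\leq N\min A\}\ .
\]
These are closed, hence compact, in the product topology of
$\{0,1\}^{\bn}$. Thus $K_r$ is the set $\Delta_r$ with a weaker
topology, and $L_1$ is the Schreier family. We recall the proof of the
following standard fact.

\begin{prop}\label{ordinals}
  For $r,N\geq1$, the spaces $K_r$ and $L_N$ are homeomorphic to
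  $[0,\omega^r]$ and $[0,\omega^\omega]$, respectively. Moreover,
  $K_r^{(r+1)}=\emptyset$.
\end{prop}
\begin{proof}
  Each space is the one-point compactification of the disjoint union
  of its clopen pieces $\{A:\,\min A=n\}$, $n\in\bn$. In $K_r$ every
  piece is a copy of $K_{r-1}$, just as $[1,\omega^r)$ is a succession
  of copies of $[1,\omega^{r-1}]$. Since $K_0$ is a point, induction
  gives $K_r\cong[1,\omega^r]\cong[0,\omega^r]$. In $L_N$ the $n$th
  piece is a copy of $K_{Nn-1}\cong[1,\omega^{Nn-1}]$, and these
  intervals laid end to end fill $[1,\omega^\omega)$. Finally,
  $K_r'=K_{r-1}$ and $K_0'=\emptyset$.
\end{proof}

\subsection{Organization of the paper}

The main theorem of~\cite{BFSZ} (Theorems 1 and 6 in the version of
March 2014, whose numbering we follow) is the formula
\begin{equation}\label{main}
  c_{C([0,\omega^{k-1}])}(\Delta_k)=\frac{k}{k-1}\qquad(k\geq2)\ ,
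\end{equation}
together with the two estimates that give it.
\begin{itemize}
\item[(A)] For $1\leq r\leq k$, the space $\Delta_k$ embeds into
  $C([0,\omega^r])$ with distortion at most $\frac kr$.
\item[(B)] If $k\geq2$, $K$ is compact and $\Delta_k$ embeds into
  $C(K)$ with distortion less than $\frac{k}{k-1}$, then
  $K^{(k)}\neq\emptyset$.
\end{itemize}

Section~\ref{upper} proves (A). The original proof represents
$C([0,\omega^r])$ as a tree space and finds a suitable branch
functional by an induction with several cases. Here one identity for
the Kuratowski map is enough. The same identity gives the two
embeddings into $C([0,\omega^\omega])$ that are constructed separately
in~\cite{BFSZ}.

Section~\ref{lower} proves (B) and~\eqref{main}. The arguments
in~\cite{B,BFSZ} attach a level set to each pair of integers and
follow the multiple intersections of these sets through the
derivatives of $K$. We keep track of just one pair of points of the
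cube and one inequality.

Section~\ref{appl} is not needed for (A), (B) or~\eqref{main}. It
improves the bound $\frac kr$ to $\frac{r+1}{r}$ for all $k>r$, and
even for $\ell_1$. In particular, it covers the additional upper
bound~$2$, which~\cite{BFSZ} quotes from~\cite{KL}.

\section{Low distortion embeddings by distance functions}\label{upper}

\subsection{Embeddings of the segments}

For $\sigma,A\in\Delta_\infty$ put
\[
\varf(\sigma)(A)=d(\sigma,A)-d(\emptyset,A)
=\abs{\sigma}-2\abs{\sigma\cap A}\ .
\]
This is the classical map of Fr\'echet and Kuratowski~\cite{Ku}. The
second expression depends on finitely many coordinates of $A$, so it
is continuous in the product topology. Hence we may regard $\varf$ as
a map from $\Delta_\infty$ into $C(K_r)$ or into $C(L_N)$. By the
first expression it is $1$-Lipschitz.

Given two points $\sigma,\tau$ of the cube, we always name them so
that $s=\abs{\sigma\setminus\tau}$ is at most
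$t=\abs{\tau\setminus\sigma}$. Then $d(\sigma,\tau)=s+t$ and
\begin{equation}\label{identity}
  \varf(\tau)(A)-\varf(\sigma)(A)=t-s+2\abs{A}
  \qquad\text{for all }A\subset\sigma\setminus\tau\ .
\end{equation}

\begin{thm}\label{segments}
  For $1\leq r\leq k$, the map
  $\varf\colon\Delta_k\to C(K_r)\cong C([0,\omega^r])$ has distortion
  at most $\frac kr$.
\end{thm}
\begin{proof}
  If $s\leq r$, take $A=\sigma\setminus\tau$ in~\eqref{identity}. The
  value is $s+t$. If $s>r$, take any $r$-element subset $A$ of
  $\sigma\setminus\tau$. The value is at least $2r\geq\frac rk(s+t)$.
\end{proof}

\begin{rem}
  The embedding in~\cite{BFSZ} is related to ours. Evaluated on the
  branch ending at $A\neq\emptyset$, it sends $\sigma$ to
  $-\varf\big(\sigma\cap[\min A,\infty)\big)(A)$. Because of this
  cut-off, its analysis depends on how $\sigma$ and $\tau$ interlace,
  whereas only cardinalities appear in~\eqref{identity}.
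\end{rem}

\subsection{Embeddings of the whole cube}

Replacing $K_r$ by $L_N$ gives Theorems 2 and 3 of~\cite{BFSZ}.

\begin{thm}\label{cube}
  For $N\geq2$, the map
  $\varf\colon\Delta_\infty\to C(L_N)\cong C([0,\omega^\omega])$ has
  distortion at most $\frac{N}{N-1}$ and is isometric on the Schreier
  family.
\end{thm}
\begin{proof}
  The set $A=\{m\in\sigma\setminus\tau:\,m\geq s/N\}$ belongs to $L_N$
  and has at least $s-s/N$ elements. So the value in~\eqref{identity}
  is at least $s+t-\frac{2s}{N}\geq(1-\frac1N)(s+t)$. If
  $\sigma\in L_1$, then $A=\sigma\setminus\tau$ and the value is $s+t$.
\end{proof}

\section{Estimating the distortion from below}\label{lower}

We show that if $K^{(k)}=\emptyset$, then a $1$-Lipschitz map must
shorten some diameter of $\Delta_k$ by almost~$2$. The use of
compactness in $\br^F$ and the two triangle inequalities below go back
to Aharoni~\cite{A}, and the idea of combining them with the
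derivatives of $K$ is Baudier's~\cite{B}. The saving comes from
choosing a statement that passes directly from $K'$ to $K$.

\begin{thm}\label{pair}
  Let $k\geq0$ and let $K$ be a compact space with
  $K^{(k)}=\emptyset$. For every $1$-Lipschitz map
  $f\colon\Delta_k\to C(K)$ and every $\vare>0$ there are disjoint
  $k$-element sets $\sigma,\tau$ such that, at every point of $K$,
  \begin{equation}\label{short}
    \abs{f(\sigma)-f(\tau)}<2k-2+\vare\ .
  \end{equation}
\end{thm}
\begin{proof}
  For $k=0$ the space $K$ is empty and there is nothing to check.
  Assume the theorem for $k$, let $K^{(k+1)}=\emptyset$, and let
  $f\colon\Delta_{k+1}\to C(K)$ be $1$-Lipschitz. Restricting the
  functions to $K'$, we obtain disjoint $k$-element sets $\sigma,\tau$
  satisfying~\eqref{short} on $K'$. The set $F\subset K$
  where~\eqref{short} fails is closed and consists of isolated points,
  so it is finite. The functions $f(\{i\})$ lie within distance $1$ of
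  $f(\emptyset)$. By the Bolzano--Weierstrass theorem in $\br^F$, there
  are distinct $i,j\notin\sigma\cup\tau$ with
  $\abs{f(\{i\})-f(\{j\})}<\vare$ on $F$. Since $f$ is $1$-Lipschitz,
  \[
  \abs{f(\sigma\cup\{i\})-f(\tau\cup\{j\})}\leq
  \begin{cases}
    \abs{f(\{i\})-f(\{j\})}+2k & \text{on }F\ ,\\
    \abs{f(\sigma)-f(\tau)}+2 & \text{on }K\setminus F\ .
  \end{cases}
  \]
  In both cases the bound is less than $2k+\vare$. This
  is~\eqref{short} for $k+1$.
\end{proof}

\begin{cor}\label{sharp}
  If $k\geq2$ and $K$ is a compact space with $K^{(k)}=\emptyset$, then
  $c_{C(K)}(\Delta_k)\geq\frac{k}{k-1}$. Equality holds for
  $K=[0,\omega^{k-1}]$.
\end{cor}
\begin{proof}
  Scale a bi-Lipschitz embedding $f$ so that
  $\norm{f}_{\mathrm{Lip}}=1$. The sets given by Theorem~\ref{pair} are
  at distance $2k$, so
  $\norm{f^{-1}}_{\mathrm{Lip}}\geq\frac{2k}{2k-2+\vare}$ for every
  $\vare>0$. By Proposition~\ref{ordinals} this applies to
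  $K=[0,\omega^{k-1}]$, and Theorem~\ref{segments} with $r=k-1$ gives
  the reverse inequality.
\end{proof}

The proof of (A), (B) and~\eqref{main} is now complete.

\begin{rem}
  In~\cite{BFSZ} the conclusion of (B) is that the Cantor--Bendixson
  index of $K$ is at least $k+1$. For scattered $K$ this is the same as
  $K^{(k)}\neq\emptyset$. For other spaces, such as $[0,1]$, the index
  has to be read as $\infty$. In either case $K^{(k)}\neq\emptyset$ is
  what is proved there.
\end{rem}

\section{Applications and open problems}\label{appl}

Indicator functions place $\Delta_\infty$ isometrically in $\ell_1$,
so Corollary~\ref{sharp} gives
$c_{C([0,\omega^r])}(\ell_1)\geq\frac{r+1}{r}$. We show that this is
an equality by improving an embedding one derivative at a time. From
Kalton and Lancien~\cite[Section~2]{KL} we borrow the device of adding
finitely many coordinates at each stage, with a tolerance that tends
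to zero. Their coordinates converge to $0$, while ours converge to the
previous embedding.

\begin{prop}\label{step}
  Let $K$ be a non-empty compact space, let $0\leq\lambda<1$, and
  suppose that $f\colon\ell_1\to C(K)$ satisfies
  \[
  \lambda\norm{x-y}\leq\norm{f(x)-f(y)}\leq\norm{x-y}
  \qquad(x,y\in\ell_1)\ .
  \]
  Then some $g\colon\ell_1\to C(K\times[0,\omega])$ satisfies the same
  inequalities with $\mu=\frac1{2-\lambda}$ in place of $\lambda$.
\end{prop}
\begin{proof}
  We may assume that $f(0)=0$. Write $\med$ for the median of three
  numbers. For $n\geq0$ define $P_n\colon\ell_1\to\ell_1$ by
  $(P_nx)_i=\med(-n,x_i,n)$ for $i\leq n$ and $(P_nx)_i=0$ for $i>n$.
  Then $\norm{P_nx}\leq n^2$ and $\rho_n(x):=\norm{x-P_nx}\to0$. Both
  $P_n$ and $I-P_n$ act on each coordinate by a non-decreasing
  function, so
  \[
  \norm{x-y}=\norm{P_nx-P_ny}+\norm{(x-P_nx)-(y-P_ny)}\ .
  \]
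  Consequently,
  \begin{equation}\label{split}
    \abs{\rho_n(x)-\rho_n(y)}\leq\norm{x-y}-\norm{P_nx-P_ny}
    \leq\rho_n(x)+\rho_n(y)\ .
  \end{equation}
  For $n\geq1$ put
  \[
  f_n^{\pm}(x)=f(P_{n-1}x)\pm\big(\rho_{n-1}(x)+\tfrac1n\big)\ .
  \]
  These maps are $1$-Lipschitz by~\eqref{split}, and
  $f_n^\pm(x)\to f(x)$ in $C(K)$. Let $H_n$ be the finite set of
  $1$-Lipschitz functions
  \[
  h(x)=c+\sum_{i=1}^n\theta_i(P_nx)_i\ ,\qquad
  \theta_i=\pm1,\quad c\in\tfrac1n\mathbb Z,\quad\abs{c}\leq4n^2\ .
  \]
  For $h\in H_n$ let $g_{n,h}(x)=\med\big(f_n^-(x),h(x),f_n^+(x)\big)$,
  computed pointwise on $K$. Each $g_{n,h}\colon\ell_1\to C(K)$ is
  $1$-Lipschitz. List the pairs $(n,h)$ in order of increasing $n$.
  Then the functions $g_{n,h}(x)$ form a sequence converging uniformly
  to $f(x)$. This sequence and its limit define
  $g(x)\in C(K\times[0,\omega])$, and $g$ is $1$-Lipschitz.

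  Now let $\delta=\norm{x-y}>0$ and $\delta_n=\norm{P_nx-P_ny}$. Since
  $\delta_0=0$, $\delta_n\to\delta$ and $0<\mu<1$, there is $n\geq1$
  with $\delta_{n-1}<\mu\delta\leq\delta_n$. After interchanging $x$
  and $y$ if necessary, pick $\beta\in K$ such that
  $u=f(P_{n-1}x)(\beta)$ and $v=f(P_{n-1}y)(\beta)$ satisfy
  $u-v\geq\lambda\delta_{n-1}$. By~\eqref{split},
  \[
  \big(u+\rho_{n-1}(x)\big)-\big(v-\rho_{n-1}(y)\big)
  \geq\delta-(1-\lambda)\delta_{n-1}
  \geq\delta-(1-\lambda)\mu\delta=\mu\delta\ .
  \]
  Together with $u\geq v$, this shows that
  $a=u+\min\{\rho_{n-1}(x),\mu\delta\}$ satisfies
  \[
  a+\tfrac1n\leq f_n^+(x)(\beta)\qquad\text{and}\qquad
  f_n^-(y)(\beta)\leq a-\mu\delta\ .
  \]
  Also $\abs{a}\leq\abs{u}+\delta_n\leq3n^2$. Choosing first the signs
  and then $c$, we therefore find $h\in H_n$ with $h(x)-h(y)=\delta_n$
  and $a\leq h(x)\leq a+\frac1n$. For this $h$,
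  \begin{align*}
    g_{n,h}(x)(\beta)&\geq\min\{h(x),f_n^+(x)(\beta)\}=h(x)\ ,\\
    g_{n,h}(y)(\beta)&\leq\max\{h(y),f_n^-(y)(\beta)\}
    \leq h(x)-\mu\delta\ .
  \end{align*}
  Hence $\norm{g(x)-g(y)}\geq\mu\delta$.
\end{proof}

\begin{thm}\label{ellone}
  If $r\geq1$ and $\Delta_{r+1}\subset M\subset\ell_1$, then
  $c_{C([0,\omega^r])}(M)=\frac{r+1}{r}$, and this distortion is
  attained. In particular, $\ell_1$ embeds almost isometrically into
  $C([0,\omega^\omega])$.
\end{thm}
\begin{proof}
  The lower bound is Corollary~\ref{sharp}. For the upper bound, start
  with a one-point space, $f=0$ and $\lambda=0$, and apply
  Proposition~\ref{step} $r$ times. The successive constants are
  $\frac12,\frac23,\dots,\frac{r}{r+1}$, so $\ell_1$ embeds into
  $C([0,\omega]^r)$ with distortion at most $\frac{r+1}{r}$. The $r$th
  derivative of $[0,\omega]^r$ is the single point
  $(\omega,\dots,\omega)$. By a theorem of Mazurkiewicz and
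  Sierpi\'nski~\cite{MS}, a countable compact metric space whose $r$th
  derivative is a single point is homeomorphic to $[0,\omega^r]$.
  For the last assertion, extension by zero embeds each
  $C([0,\omega^r])$ isometrically into $C([0,\omega^\omega])$.
\end{proof}

For $r=1$ the upper bound is contained in~\cite{KL}. The last assertion
of Theorem~\ref{ellone} answers Question~1 of~\cite{BFSZ}; we know of no
earlier answer. Theorems~\ref{segments} and~\ref{ellone} also determine
$c_{C([0,\omega^r])}(\Delta_k)$ in all cases: it is $1$ for $k\leq r$
and $\frac{r+1}{r}$ for $r<k\leq\infty$.

Kalton and Lancien~\cite{KL} showed that $c_{\co}(\ell_p)=2^{1/p}$.
Comparison with Theorem~\ref{ellone} suggests the following problem.

\begin{qn}
  Is $c_{C([0,\omega^r])}(\ell_p)=\big(\frac{r+1}{r}\big)^{1/p}$ for
  $1<p<\infty$ and $r\geq2$?
\end{qn}

\end{document}
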